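\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\til}{\widetilde}
\newcommand{\R}{{\mathbb R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Connection Laplacian spectra without smoothing]{Approximating connection Laplacian spectra\\ without smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burago, Ivanov, Kurylev and Lu compared the eigenvalues of the connection Laplacian on a closed Riemannian manifold with those of a ball-averaging operator and of a graph connection Laplacian. We give a short proof of both of their estimates. No smoothing operator is involved: the upper and lower bounds come from the convexity of one function of one variable, together with Green's formula in a geodesic ball. The estimate for graphs is then deduced from the one for ball averages.
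\end{abstract}

\maketitle

\section{Introduction}

This paper revisits the work of Burago, Ivanov, Kurylev and Lu \cite{BIKL}, which extends to vector bundles the approximations of the Laplace--Beltrami spectrum developed in \cite{BIK1,BIK2}. The hard half of such results is the lower bound for the approximating eigenvalues. In \cite{BIK1,BIKL} it is obtained by smoothing the approximate eigenfunctions with a specially chosen kernel, and controlling the norm and the gradient of the result. The same scheme underlies e.g.\ \cite{BM,GGHS,In,Lu}. For functions, ball averages were analyzed earlier by semiclassical methods in \cite{LM}, with constants depending on the manifold; see also \cite{DT}, and \cite{SW} for connection Laplacians built from random samples. Our purpose is to prove the two theorems of \cite{BIKL} by a shorter argument, in which the smoothing step does not occur.

\medskip
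Throughout, $M^n$ is a closed Riemannian manifold with injectivity radius $r_{inj}(M)$, and $E\to M$ is a smooth Euclidean or Hermitian vector bundle of rank $r(E)$ with a metric connection $\nabla$. We assume that the sectional curvature of $M$ and the curvature $R^E$ of $\nabla$ satisfy
$$
 |\mathrm{Sec}_M|\le K_M,\qquad |R^E(v,w)a|\le K_E\,|v|\,|w|\,|a| .
$$
Let $\la_1\le\la_2\le\cdots$ be the eigenvalues of the connection Laplacian $\Delta=\nabla^*\nabla$. For $d(x,y)<r_{inj}(M)$, write $P_{xy}\colon E_y\to E_x$ for parallel transport along the shortest geodesic. For $0<\rho<r_{inj}(M)$, the \emph{$\rho$-connection Laplacian} is the operator on $L^2(M,E)$ given by
$$
 \Delta^\rho u(x)=2\kappa_\rho\int_{B_\rho(x)}\big(u(x)-P_{xy}u(y)\big)\,dy,
 \qquad \kappa_\rho=\frac{n+2}{\nu_n\rho^{n+2}} .
$$
Here $B_\rho(x)$ is the closed geodesic ball and $\nu_n$ is the volume of the Euclidean unit ball. As in \cite{BIKL}, $\til\la_k$ stands for the $k$-th eigenvalue of $\Delta^\rho$ below its essential spectrum, or for the bottom of the essential spectrum if there are fewer than $k$ such eigenvalues. The symbol $C_n$ denotes positive constants that depend only on $n$ and may change from one occurrence to the next.

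\begin{theorem}\label{t:smooth}
Let $0<\rho<r_{inj}(M)$ and $K_M\rho^2\le1$. Then for every $k\ge1$,
$$
 \big|\til\la_k^{1/2}-\la_k^{1/2}\big|
 \le\Big(C_nK_M+\frac{\la_k}{n+1}\Big)\la_k^{1/2}\rho^2+C_nK_E\,\rho .
$$
\end{theorem}

\begin{remark}
This contains Theorem 1 of \cite{BIKL}, which has $\la_k$ in place of $\la_k/(n+1)$ and assumes in addition that $\til\la_k\le\sigma_n\rho^{-2}$ for a dimensional constant $\sigma_n$.
\end{remark}

The discrete counterpart concerns the following data, taken from \cite{BIK1,BIKL}.

\begin{definition}\label{d:graph}
An \emph{$\ep$-discretization} $\Gamma$ of $M$ consists of points $x_1,\dots,x_N$ and weights $\mu_i=\vol(V_i)>0$, where $\{V_i\}$ is a measurable partition of $M$ with $V_i\subset B_\ep(x_i)$. Its \emph{graph connection Laplacian} acts on $\bigoplus_iE_{x_i}$ by
$$
 \Delta^\rho_\Gamma\bar u(x_i)=2\kappa_\rho\sum_{j:\,d(x_i,x_j)<\rho}\mu_j\big(\bar u(x_i)-P_{x_ix_j}\bar u(x_j)\big).
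$$
This operator is self-adjoint for the norm $\|\bar u\|_\Gamma^2=\sum_i\mu_i|\bar u(x_i)|^2$. Its eigenvalues, in increasing order, are denoted by $\til\la_k(\Gamma)$.
\end{definition}

\begin{theorem}\label{t:graph}
Let $0<\rho<r_{inj}(M)/2$, $K_M\rho^2\le1/4$ and $\ep<\rho/4$. Then for every $k\le r(E)N$,
\be\label{e:graph1}
 \big|\til\la_k(\Gamma)^{1/2}-\la_k^{1/2}\big|
 \le C_n\Big(\frac\ep\rho+K_M\rho^2+\la_k\rho^2\Big)\la_k^{1/2}+C_nK_E\,\rho .
\ee
If moreover $\rho\le1$ and $\la_k<\rho^{-2}/16$, then
\be\label{e:graph2}
 \big|\til\la_k(\Gamma)-\la_k\big|
 \le C_n(1+K_M)\Big(\rho+\frac\ep\rho+\la_k^{1/2}\rho\Big)\la_k+C_nK_E^2\,\rho .
\ee
\end{theorem}

Inequality \eqref{e:graph2} contains Theorem 2 of \cite{BIKL}.

\medskip
The idea of the proof is that, up to curvature errors, every smooth section $u$ satisfies
\be\label{e:idea}
 0\le\|\nabla u\|^2-(\Delta^\rho u,u)\le\frac{\rho^2}{n+1}\,(\Delta^\rho u,\Delta u),
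\ee
where the norm and the inner products are those of $L^2$. Indeed, the middle expression is a weighted integral over $[0,\rho]$ of a convex function $h$ with $h(0)=h'(0)=0$, and Green's formula identifies the last expression with a multiple of $h'(\rho)$. The second inequality in \eqref{e:idea} says, in effect, that low eigen-sections of $\Delta^\rho$ are already good test sections for $\Delta$.

We have not met this second inequality in the literature. The other ingredients are known, and we reprove them. The first inequality in \eqref{e:idea}, and its derivation from Liouville's theorem, are from \cite[Lemma 3.3]{BIK1} and \cite{BIKL}. Lemma \ref{l:transport} is a standard estimate, also used in \cite{BIKL}. For graphs, we borrow from \cite{BIK1,BIKL} the comparison with the radii $\rho\pm2\ep$. From \cite{BIK2} we borrow the observation that splitting the points of a space only adds spectrum of size $\rho^{-2}$. It replaces the Poincar\'e-type inequality on the cells $V_i$ needed in \cite{BIKL}.

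\medskip
Section \ref{sec:setup} fixes notation and recalls two facts of local geometry. Theorem \ref{t:smooth} is proved in Section \ref{sec:smooth}, and Theorem \ref{t:graph} is derived from it in Section \ref{sec:graph}.

\section{General setup}\label{sec:setup}

We may assume that $E$ is Euclidean: replacing a Hermitian product by its real part leaves our three operators unchanged and doubles all multiplicities. We write $\langle\,,\rangle$ and $|\cdot|$ for pointwise inner products and norms, and $(\,,)$ and $\|\cdot\|$ for their $L^2$ versions. The notation $O(A)$ means a quantity of absolute value at most $C_nA$.

Since $P_{xy}$ is an isometry with inverse $P_{yx}$, the bounded operator $\Delta^\rho$ is self-adjoint, and symmetrization in $x,y$ gives
\be\label{e:form}
 (\Delta^\rho u,u)=\kappa_\rho\iint_{d(x,y)\le\rho}|u(x)-P_{xy}u(y)|^2\,dx\,dy .
\ee
By the min-max principle,
\be\label{e:minmax}
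 \til\la_k=\inf_{\dim L=k}\ \max_{u\in L,\ \|u\|=1}(\Delta^\rho u,u),
\ee
where $L$ runs over subspaces of $L^2(M,E)$. The same formula, with $\|\nabla u\|^2$ and spaces of smooth sections, gives $\la_k$.

Call $r>0$ \emph{admissible} if $r<r_{inj}(M)$ and $K_Mr^2\le1$. For such $r$ and $v,z\in T_yM$ with $|v|\le r$, the Rauch comparison theorem \cite[Chapter 1]{CE} states that
\be\label{e:rauch}
 \frac{\sin s}{s}\,|z|\le|d_v\exp_y(z)|\le\frac{\sinh s}{s}\,|z|,\qquad s=K_M^{1/2}|v|\le1 .
\ee
Hence the Jacobian $J(v)$ of $\exp_y$ at $v$ and the volumes of balls satisfy
\be\label{e:jac}
 J(v)=1+O(K_Mr^2),\qquad
 C_n^{-1}\le\frac{\vol B_r(y)}{\nu_nr^n}=1+O(K_Mr^2).
\ee

\begin{lemma}\label{l:transport}
Let $r$ be admissible and $a\in E_y$. On $B_r(y)$, the section $\sigma(x)=P_{xy}a$ satisfies $|\nabla_w\sigma|\le K_Er\,|w|\,|a|$. Consequently, if the shortest geodesic from $x$ to $x'$ lies in $B_r(y)$ and has length at most $r$, then in the operator norm
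\be\label{e:triangle}
 |P_{xx'}P_{x'y}-P_{xy}|\le K_Er\,d(x,x').
\ee
\end{lemma}

\begin{proof}
Write $w=d_v\exp_y(z)$ with $|v|\le r$, and let $\gamma(t,\tau)=\exp_y(t(v+\tau z))$. For $\tau=0$ and $0\le t\le1$ we have $|\partial_t\gamma|\le r$ and, by \eqref{e:rauch},
$$
 |\partial_\tau\gamma|\le t\,\frac{\sinh1}{\sin1}\,|w|\le2t|w| .
$$
Along $\gamma$ we have $\nabla_t\sigma=0$, so $\nabla_t\nabla_\tau\sigma=R^E(\partial_t\gamma,\partial_\tau\gamma)\sigma$. As $\nabla_\tau\sigma$ vanishes at $t=0$, it follows that $|\nabla_w\sigma|\le\int_0^12tK_Er|w||a|\,dt=K_Er|w||a|$. Integrating this bound from $x$ to $x'$ gives \eqref{e:triangle}.
\end{proof}

\section{Ball averages on Riemannian manifolds}\label{sec:smooth}

In this section $\rho$ is admissible and $u$ is a smooth section of $E$.

\subsection{A convex function}

Equip the unit tangent bundle $\pi\colon SM\to M$ with the measure $d\xi=\nu_n^{-1}d\theta\,dy$, where $d\theta$ is the area element of the unit sphere in $T_yM$. For $\xi\in SM$, let $\gamma_\xi$ be the geodesic with initial velocity $\xi$. For $F\in L^2(SM,\pi^*E)$, define $U_tF(\xi)$ to be the vector $F(\dot\gamma_\xi(t))$, parallel transported back along $\gamma_\xi$ to $\pi(\xi)$. The geodesic flow preserves $d\xi$ by Liouville's theorem, so $\{U_t\}_{t\in\R}$ is a group of isometries of $L^2(SM,\pi^*E)$.

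Put $u_0(\xi)=u(\pi(\xi))$ and $u_1(\xi)=\nabla_\xi u$. Then
$$
 \frac d{dt}U_tu_0=U_tu_1,\qquad \|u_1\|=\|\nabla u\| ,
$$
the second identity because $\int_{S^{n-1}}\theta_i\theta_j\,d\theta=\nu_n\delta_{ij}$. We consider the smooth functions
$$
 e(t)=\|U_tu_0-u_0\|^2,\qquad h(t)=t^2\|\nabla u\|^2-e(t).
$$

\begin{lemma}\label{l:convex}
For $0\le t\le\rho$, we have $0\le h(t)\le t\,h'(\rho)$. In particular, $e(t)\le t^2\|\nabla u\|^2$.
\end{lemma}

\begin{proof}
Differentiation gives
\be\label{e:eprime}
 e'(t)=2(U_tu_0-u_0,U_tu_1)=2(u_0-U_{-t}u_0,u_1),
\ee
and then $e''(t)=2(U_{-t}u_1,u_1)\le2\|\nabla u\|^2$. So $h$ is convex, and $h(0)=h'(0)=0$. Thus $0\le h'\le h'(\rho)$ on $[0,\rho]$, and we integrate.
\end{proof}

We shall use polar coordinates $x=\exp_y(t\xi)$, $0\le t\le\rho$. In these coordinates the sphere $\partial B_t(y)$ has area element $t^{n-1}J(t\xi)\,d\theta$. If $\mathbf n$ is its outer unit normal at $x$, then
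\be\label{e:polar}
 P_{yx}\big(u(x)-P_{xy}u(y)\big)=(U_tu_0-u_0)(\xi),\qquad
 P_{yx}\nabla_{\mathbf n}u=U_tu_1(\xi).
\ee

\subsection{The upper bound}

\begin{lemma}\label{l:energy}
We have
$$
 (\Delta^\rho u,u)=\|\nabla u\|^2-\frac{n+2}{\rho^{n+2}}\int_0^\rho t^{n-1}h(t)\,dt
 +O\big(K_M\rho^2\|\nabla u\|^2\big).
$$
\end{lemma}

\begin{proof}
By \eqref{e:form} and \eqref{e:polar},
$$
 (\Delta^\rho u,u)=\frac{n+2}{\rho^{n+2}}\int_0^\rho t^{n-1}\int_{SM}|U_tu_0-u_0|^2\,J(t\xi)\,d\xi\,dt .
$$
By \eqref{e:jac} and Lemma \ref{l:convex}, replacing $J$ by $1$ costs $O(K_M\rho^2\|\nabla u\|^2)$. The inner integral then becomes $e(t)=t^2\|\nabla u\|^2-h(t)$.
\end{proof}

Since $h\ge0$, applying \eqref{e:minmax} to the span of the first $k$ eigen-sections of $\Delta$ yields
\be\label{e:upper}
 \til\la_k\le(1+C_nK_M\rho^2)\la_k .
\ee

\subsection{The lower bound}

We abbreviate the error terms by
$$
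 \mathcal R(u)=K_M\rho^2\|\nabla u\|^2+K_E\rho\,\|u\|\,\|\nabla u\| .
$$

\begin{lemma}\label{l:green}
We have $\rho^2(\Delta^\rho u,\Delta u)=(n+2)\,h'(\rho)/\rho+O(\mathcal R(u))$.
\end{lemma}

\begin{proof}
For fixed $y$, the section $s_y(x)=u(x)-P_{xy}u(y)$ is smooth on $B_\rho(y)$. By Fubini's theorem and Green's formula in this ball,
$$
 \rho^2(\Delta^\rho u,\Delta u)
 =2\kappa_\rho\rho^2\int_M\int_{B_\rho(y)}\langle s_y,\Delta u\rangle\,dx\,dy
 =2(n+2)(I_1-I_2),
$$
where
\begin{align*}
 I_1&=\frac1{\nu_n\rho^n}\int_M\Big(\int_{B_\rho(y)}\langle\nabla s_y,\nabla u\rangle\Big)dy,\\
 I_2&=\frac1{\nu_n\rho^n}\int_M\Big(\int_{\partial B_\rho(y)}\langle s_y,\nabla_{\mathbf n}u\rangle\Big)dy .
\end{align*}
Lemma \ref{l:transport} gives $\nabla s_y=\nabla u+O(K_E\rho|u(y)|)$. Hence, by \eqref{e:jac} and the Cauchy--Schwarz inequality,
$$
 I_1=\|\nabla u\|^2+O(\mathcal R(u)).
$$
By \eqref{e:polar}, \eqref{e:eprime} and \eqref{e:jac},
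$$
 I_2=\frac1\rho\int_{SM}\langle U_\rho u_0-u_0,U_\rho u_1\rangle\,J(\rho\xi)\,d\xi
 =\frac{e'(\rho)}{2\rho}+O\big(K_M\rho^2\|\nabla u\|^2\big),
$$
where the error is estimated using $\|U_\rho u_0-u_0\|\le\rho\|\nabla u\|$ and $\|U_\rho u_1\|=\|\nabla u\|$. Therefore $I_1-I_2=h'(\rho)/(2\rho)+O(\mathcal R(u))$.
\end{proof}

By Lemma \ref{l:convex}, the term subtracted in Lemma \ref{l:energy} is at most $\frac{n+2}{n+1}\,h'(\rho)/\rho$. Lemma \ref{l:green} now gives the precise form of the second inequality in \eqref{e:idea}:
\be\label{e:key}
 \|\nabla u\|^2\le(\Delta^\rho u,u)+\frac{\rho^2}{n+1}(\Delta^\rho u,\Delta u)+C_n\mathcal R(u).
\ee

\begin{proposition}\label{p:lower}
For every $k\ge1$,
$$
 \la_k-\til\la_k\le\frac{\rho^2}{n+1}\,\la_k\til\la_k+C_nK_M\rho^2\la_k+C_nK_E\rho\,\la_k^{1/2}.
$$
\end{proposition}

\begin{proof}
We may assume that $\la_k>0$. To deal with smooth sections only, we work in the span $W_m$ of the first $m\ge k$ eigen-sections of $\Delta$. Let $\Pi_m$ be the orthogonal projection onto $W_m$, and let $b_m\ge0$ be the $k$-th eigenvalue of $A=\Pi_m\Delta^\rho|_{W_m}$. Since $\Delta^\rho$ is bounded and $\Pi_m$ converges strongly to the identity, \eqref{e:minmax} shows that $b_m\to\til\la_k$ as $m\to\infty$.

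Let $L\subset W_m$ be spanned by the first $k$ eigenvectors of $A$. Choose a unit vector $u\in L$ that maximizes $\|\nabla u\|^2$, and call the maximum $\Lambda$. Then $\Lambda\ge\la_k$ by the min-max principle, and maximality implies that
$$
 (v,\Delta u)=\Lambda\,(v,u)\qquad\text{for all }v\in L .
$$
We have $(\Delta^\rho u,u)=(Au,u)\le b_m$. Moreover, since $\Delta u\in W_m$ and $Au\in L$,
$$
 (\Delta^\rho u,\Delta u)=(Au,\Delta u)=\Lambda\,(Au,u)\le\Lambda b_m .
$$
Substitute these bounds into \eqref{e:key} and divide by $\Lambda$:
$$
 1\le\frac{b_m}\Lambda+\frac{\rho^2b_m}{n+1}+C_nK_M\rho^2+\frac{C_nK_E\rho}{\Lambda^{1/2}} .
$$
The right-hand side does not decrease when $\Lambda$ is replaced by $\la_k$. It remains to let $m\to\infty$ and multiply by $\la_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
If $\til\la_k\ge\la_k$, use \eqref{e:upper}. If $\til\la_k<\la_k$, use Proposition \ref{p:lower} and the inequality $\la_k^{1/2}-\til\la_k^{1/2}\le(\la_k-\til\la_k)/\la_k^{1/2}$.
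\end{proof}

\section{Passage to graphs}\label{sec:graph}

Assume the hypotheses of Theorem \ref{t:graph}, so that both radii $\rho_\pm=\rho\pm2\ep$ are admissible. For $x\in V_i$, put $x'=x_i$ and $\hat u(x)=P_{x'x}u(x)\in E_{x_i}$. The map $u\mapsto\hat u$ identifies $L^2(M,E)$ isometrically with $\bigoplus_iL^2(V_i,E_{x_i})$. We spread the graph energy over $M$ by setting
$$
 Q(u)=\kappa_\rho\iint_{d(x',y')<\rho}|\hat u(x)-P_{x'y'}\hat u(y)|^2\,dx\,dy .
$$
Let $q_k$ be defined by \eqref{e:minmax} with $Q(u)$ in place of $(\Delta^\rho u,u)$. We compare $q_k$ first with $\la_k$ and then with $\til\la_k(\Gamma)$.

\begin{lemma}\label{l:sandwich}
Let $\delta=\ep/\rho+K_M\rho^2+\la_k\rho^2$. Then
$$
 |q_k^{1/2}-\la_k^{1/2}|\le C_n(\delta\la_k^{1/2}+K_E\rho),\qquad
 q_k^{1/2}\le C_n(\la_k^{1/2}+K_E\rho).
$$
\end{lemma}

\begin{proof}
The domain of integration in $Q$ contains $\{d(x,y)<\rho_-\}$ and is contained in $\{d(x,y)<\rho_+\}$. On this domain, \eqref{e:triangle} with $r=\rho_+$ bounds each of the operators
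$$
 P_{xx'}P_{x'y'}-P_{xy'},\qquad
 P_{xy'}P_{y'y}-P_{xy}=(P_{yy'}P_{y'x}-P_{yx})^*
$$
by $K_E\rho_+\ep$. Hence $|P_{xx'}P_{x'y'}P_{y'y}-P_{xy}|\le3K_E\rho\ep$, and so
$$
 |\hat u(x)-P_{x'y'}\hat u(y)|=|u(x)-P_{xy}u(y)|+O(K_E\rho\ep|u(y)|).
$$
Put $\alpha_\pm=(\rho_\pm/\rho)^{1+n/2}=1+O(\ep/\rho)$. For $\|u\|=1$, the triangle inequality in $L^2$, together with \eqref{e:form} and \eqref{e:jac}, gives
$$
 \alpha_-(\Delta^{\rho_-}u,u)^{1/2}-C_nK_E\ep\le Q(u)^{1/2}
 \le\alpha_+(\Delta^{\rho_+}u,u)^{1/2}+C_nK_E\ep .
$$
These inequalities pass to the $k$-th min-max values. Both claims follow on applying Theorem \ref{t:smooth} at radius $\rho_-$ and \eqref{e:upper} at radius $\rho_+$.
\end{proof}

\begin{lemma}\label{l:split}
For $k\le r(E)N$, either $q_k=\til\la_k(\Gamma)$ or
$$
 C_n^{-1}\rho^{-2}\le q_k\le\til\la_k(\Gamma)\le C_n\rho^{-2}.
$$
\end{lemma}

\begin{proof}
On $V_i$ write $\hat u=\bar u(x_i)+w$, where $\bar u(x_i)$ is the mean of $\hat u$ over $V_i$. Then $\|u\|^2=\|\bar u\|_\Gamma^2+\|w\|^2$. Expand the square in the integral over each $V_i\times V_j$. All cross terms involving $w$ vanish, because $w$ has zero mean on every cell. Thus
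$$
 Q(u)=(\Delta^\rho_\Gamma\bar u,\bar u)_\Gamma+\sum_im_i\int_{V_i}|w|^2,
 \qquad m_i=2\kappa_\rho\sum_{j:\,d(x_i,x_j)<\rho}\mu_j .
$$
In other words, $Q$ is the form of the orthogonal sum of $\Delta^\rho_\Gamma$ and an operator bounded below by $\min_im_i$. Therefore
$$
 \min\{\til\la_k(\Gamma),\min\nolimits_im_i\}\le q_k\le\til\la_k(\Gamma).
$$
Also $\til\la_k(\Gamma)\le2\max_im_i$, by the inequality $|a-b|^2\le2|a|^2+2|b|^2$ applied to the graph energy. Finally, the union of the cells $V_j$ with $d(x_i,x_j)<\rho$ lies between $B_{\rho/2}(x_i)$ and $B_{\rho_+}(x_i)$. So $C_n^{-1}\rho^{-2}\le m_i\le C_n\rho^{-2}$ by \eqref{e:jac}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graph}]
If $q_k=\til\la_k(\Gamma)$, then \eqref{e:graph1} is Lemma \ref{l:sandwich}. Otherwise the two lemmas give $\rho^{-1}\le C_n(\la_k^{1/2}+K_E\rho)$. So either $\rho^{-1}\le C_nK_E\rho$, or $\rho^{-1}\le C_n\la_k^{1/2}$ and hence $\rho^{-1}\le C_n\la_k^{3/2}\rho^2$. In both cases
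$$
 0\le\til\la_k(\Gamma)^{1/2}-q_k^{1/2}\le C_n\rho^{-1}\le C_n(\la_k^{3/2}\rho^2+K_E\rho),
$$
and \eqref{e:graph1} again follows from Lemma \ref{l:sandwich}.

Now let $\rho\le1$ and $\la_k<\rho^{-2}/16$. Then $\delta<1$ and $\delta\le\ep/\rho+K_M\rho+\la_k^{1/2}\rho$. By \eqref{e:graph1} and the inequality $|a^2-b^2|\le2b|a-b|+|a-b|^2$ for $b\ge0$,
$$
 |\til\la_k(\Gamma)-\la_k|\le C_n\big(\delta\la_k+K_E\rho\la_k^{1/2}+K_E^2\rho^2\big).
$$
Since $2K_E\rho\la_k^{1/2}\le\rho\la_k+K_E^2\rho$, this proves \eqref{e:graph2}.
\end{proof}

\end{document}
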